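\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\fdd}{\overset{fdd}{\to}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{center}
{\Large\textbf{Integrated supOU processes with infinite variance:\\ Three limits from one formula}}\\
\medskip
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip

\textbf{Abstract: } A supOU process is a mixture of L\'evy-driven Ornstein--Uhlenbeck processes with different relaxation times. When its variance is infinite, Grahovac, Leonenko and Taqqu showed that its normalized integral may converge to a stable L\'evy process, to a stable process with dependent increments or to fractional Brownian motion. We give a short, self-contained proof of their classification, with the corrected phase boundary found by Grahovac and Miki\'c. We write the joint cumulant function as an average over the relaxation time and bound the averaged quantity by one elementary inequality. All the limits then follow by measuring the relaxation time in three different units. The proof also gives the centering needed when the tail index equals one.

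\section{Introduction}\label{sec1}

Mixing Ornstein--Uhlenbeck type processes over their rate of mean reversion produces the \textit{supOU processes} of \cite{bn2001}. These are the stationary processes
\begin{equation}\label{supOU}
X(t)=\int_{\R_+}\int_{\R} e^{-\xi t+s}\,\1_{\{s\le \xi t\}}\,\Lambda(d\xi,ds),\qquad t\in\R,
\end{equation}
where $\R_+=(0,\infty)$ and $\Lambda$ is a L\'evy basis with $\log\E e^{i\zeta\Lambda(B)}=(\pi\times Leb)(B)\,\kappa_L(\zeta)$. Here $\pi$ is a probability measure on $\R_+$, and
\begin{equation*}
\kappa_L(\zeta)=i\zeta a-\frac b2\zeta^2+\int_\R\left(e^{i\zeta x}-1-i\zeta x\1_{\{|x|\le1\}}\right)\mu(dx)
\end{equation*}
is the cumulant function at time one of the \textit{background driving L\'evy process} $L$. We take a measurable version of $X$ and study the integrated process
\begin{equation*}
X^*(t)=\int_0^t X(s)\,ds,\qquad t\ge0.
\end{equation*}

\cite{GLT2020} described the scaling limits of $X^*$ when $X$ has infinite variance. Three exponents matter: the tail index $\gamma$ of $X(1)$, the index $\alpha$ of $\pi$ at zero and the index $\beta$ of $\mu$ at zero. The limit is
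\begin{itemize}
\item a $\gamma$-stable L\'evy process,
\item a $(1+\alpha)$-stable L\'evy process, or
\item a process with dependent increments, which is $\beta$-stable if $b=0$ and is fractional Brownian motion if $b>0$.
\end{itemize}
Their proof splits $X$ into three components and finds the limit of each. For the large jumps, every increment is divided into contributions from past and current noise, and these are estimated case by case. For the other two components the proof relies on the four finite variance limit theorems of \cite{GLT2019}, which extend work of \cite{PPS2014}.

\cite{GM2026} recently generalized these results to mixed moving averages, again by way of three components with their own normalizations. They need no density for $\pi$. They also observed that one boundary in the original classification has to be moved (see Remark \ref{rem:corr}).

The proof given here rests on one formula and one inequality. Let $R=1/\xi$, with $\xi$ distributed according to $\pi$, be the random \textit{relaxation time}. For an explicit functional $G$, linear in its first argument, the joint cumulant function of $X^*(T\,\cdot)/A$ equals
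\begin{equation*}
\frac Tu\,\E\, G\Big(\kappa_L\big(\tfrac uA\,\cdot\big),\frac uT,\frac Ru\Big)\quad\text{for every }u>0,
\qquad\text{and}\qquad
G(|\cdot|^r,\varepsilon,y)\le C\,(y\wedge\varepsilon^{-1})^{r-1}.
\end{equation*}
The choices $u=1$, $u=A$ and $u=T$ give the three limits in the order listed. The inequality justifies all three passages to the limit, and it also disposes of the negligible terms, whose own limits are never needed. There is no splitting of increments, no appeal to the finite variance theory and no separate convergence proof for the Gaussian case. (Our comparison with the more general paper of \cite{GM2026} is based on its statements and its outline of the method, not on the details of its proofs.)

Several ingredients are known. Cumulant formulas with a test function go back to \cite{bn2001}; see also \citet[Lemma 5.1]{GLT2019}. \cite{TT2020} work directly with power bounds on the L\'evy exponent in their study of symmetric trawl processes. The rescaled distribution of the time scales is used by \cite{GM2026}. Lemma \ref{lem:rv} is a variant of a standard tool for random ball models; see \cite{KLNS2007} and \citet[Lemma 3.2]{BD2009}. Our contribution is the reduction of the whole classification to the display above.

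Section \ref{sec2} collects the assumptions and Section \ref{sec3} states the theorems. Section \ref{sec4} gives two examples, and the proofs occupy Section \ref{sec5}.

\section{Basic assumptions}\label{sec2}

\subsection{Preliminaries}

Let $0<\theta<2$ and $d^\pm\ge0$ with $d^++d^->0$, and suppose $d^+=d^-$ if $\theta=1$. Let $\nu_\theta^{d^+,d^-}$ be the measure on $\R\setminus\{0\}$ that gives mass $d^+x^{-\theta}$ to $[x,\infty)$ and $d^-x^{-\theta}$ to $(-\infty,-x]$, $x>0$. Put $\chi_\theta(x)=0$, $\1_{\{|x|\le1\}}$ or $1$ according as $\theta<1$, $\theta=1$ or $\theta>1$. Then
\begin{equation}\label{psi}
\psi_\theta(\zeta;d^+,d^-)=\int\left(e^{i\zeta x}-1-i\zeta x\chi_\theta(x)\right)\nu_\theta^{d^+,d^-}(dx)
\end{equation}
is the cumulant function of a strictly stable law $\mathcal S_\theta(\sigma,\rho,0)$ \citep[Section 14]{sato}. For $\theta\neq1$ it equals $-\sigma^\theta|\zeta|^\theta(1-i\rho\sign(\zeta)\tan(\pi\theta/2))$, where
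\begin{equation}\label{sigmarho}
\sigma^\theta=\frac{\Gamma(2-\theta)}{1-\theta}(d^++d^-)\cos\frac{\pi\theta}2,\qquad \rho=\frac{d^+-d^-}{d^++d^-}.
\end{equation}
For $\theta=1$ it equals $-\frac\pi2(d^++d^-)|\zeta|$. In all cases $\psi_\theta(c\zeta)=c^\theta\psi_\theta(\zeta)$ for $c>0$.

Below, a relation $f\sim cg$ with $c=0$ means $f=o(g)$.

\subsection{Domain of attraction}

We assume that, for some $0<\gamma<2$, some $p,q\ge0$ with $p+q>0$ and a slowly varying function $k$,
\begin{equation}\label{tailX}
P(X(1)>x)\sim p\,k(x)x^{-\gamma},\qquad P(X(1)\le-x)\sim q\,k(x)x^{-\gamma},\qquad x\to\infty.
\end{equation}
As part of this assumption, $p=q$ if $\gamma=1$, and $\E X(1)=0$ (equivalently $\E L(1)=0$) if $\gamma>1$.

Write $M^+(x)=\mu([x,\infty))$ and $M^-(x)=\mu((-\infty,-x])$. We use \eqref{tailX} in the well-known form
\begin{equation}\label{tailmu}
M^+(x)\sim\gamma p\,k(x)x^{-\gamma},\qquad M^-(x)\sim\gamma q\,k(x)x^{-\gamma},\qquad x\to\infty;
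\end{equation}
see \citet[Proposition 3.1]{FK2007}. Indeed, an infinitely divisible law with balanced regularly varying tails has the same tail asymptotics as its L\'evy measure \citep{HL2006}. The L\'evy measure of $X(1)$ has tails $\int_x^\infty M^\pm(y)\,dy/y$, so the monotone density theorem \citep[Section 1.7]{BGT} gives \eqref{tailmu}.

\subsection{Dependence structure}

We assume that, for some $\alpha>0$ and a slowly varying function $\ell$,
\begin{equation}\label{tailpi}
\pi((0,x])\sim\ell(1/x)\,x^\alpha\ \text{ as }x\to0,\qquad\text{and}\qquad\int_0^\infty\xi\,\pi(d\xi)<\infty.
\end{equation}
The first condition holds if $\pi$ has a density asymptotic to $\alpha\ell(1/x)x^{\alpha-1}$, which is what \cite{GLT2020} require. For the relaxation time $R$, \eqref{tailpi} gives
\begin{equation}\label{tailR}
P(R\ge u)\sim\ell(u)u^{-\alpha}\ \text{ as }u\to\infty,\qquad \E R^\eta<\infty\ \text{ for }-1\le\eta<\alpha.
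\end{equation}

\subsection{Behavior of the L\'evy measure at the origin}

If $b=0$, we assume that, for some $0\le\beta<2$ and $c^\pm\ge0$ with $c^++c^->0$,
\begin{equation}\label{origin}
M^\pm(x)\sim c^\pm x^{-\beta},\qquad x\to0.
\end{equation}
If $b>0$, we assume nothing about $\mu$ near zero and \textit{we set $\beta=2$}.

\section{Main results}\label{sec3}

The three normalizations are
\begin{equation*}
A_1=\big(Tk^\#(T)\big)^{1/\gamma},\qquad A_2=\big(T\ell^\#(T)\big)^{1/(1+\alpha)},\qquad A_3=T^{1-\alpha/\beta}\ell(T)^{1/\beta},
\end{equation*}
where $k^\#$ and $\ell^\#$ are the de Bruijn conjugates of $1/k(x^{1/\gamma})$ and $1/\ell(x^{1/(1+\alpha)})$ \citep[Theorem 1.5.13]{BGT}. They are regularly varying in $T$ with indices
\begin{equation*}
H_1=\frac1\gamma,\qquad H_2=\frac1{1+\alpha},\qquad H_3=1-\frac\alpha\beta,
\end{equation*}
and their definitions amount to
\begin{equation}\label{norm}
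T\,k(A_1)A_1^{-\gamma}\to1,\qquad \frac T{A_2}P(R\ge A_2)\to1,\qquad\Big(\frac T{A_3}\Big)^\beta P(R\ge T)\to1.
\end{equation}
If $\beta=0$, we put $H_3=-\infty$ and do not use $A_3$. We also set
\begin{equation}\label{mT}
m_T=\frac T{A_1}\Big(a+\int_{|x|>1}x\,\chi_\gamma(x/A_1)\,\mu(dx)\Big).
\end{equation}
This centering matters only when $\gamma=1$: we have $m_T=0$ if $\gamma>1$, and $m_T=aT/A_1\to0$ if $\gamma<1$. It also vanishes whenever $L$ is symmetric.

The theorems say that the largest of $H_1,H_2,H_3$ selects the limit. We write $\fdd$ for convergence of finite dimensional distributions as $T\to\infty$.

\begin{theorem}\label{thm1}
Suppose that $b=0$ and that \eqref{tailX}, \eqref{tailpi} and \eqref{origin} hold.
\begin{enumerate}
\item[(I)] If $\gamma<1+\alpha$ and $1/\gamma>1-\alpha/\beta$, then
\begin{equation*}
\left\{A_1^{-1}X^*(Tt)-m_Tt\right\}\fdd\{L_\gamma(t)\},
\end{equation*}
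where $L_\gamma$ is the L\'evy process with cumulant function $\gamma\int_0^\infty\xi^{1-\gamma}\pi(d\xi)\;\psi_\gamma(\zeta;p,q)$.

\item[(II.a)] If $\beta<1+\alpha<\gamma$, then
\begin{equation*}
\left\{A_2^{-1}X^*(Tt)\right\}\fdd\{L_{1+\alpha}(t)\},
\end{equation*}
where $L_{1+\alpha}$ is the L\'evy process with cumulant function $\psi_{1+\alpha}(\zeta;c_\alpha^+,c_\alpha^-)$ and
\begin{equation*}
c^\pm_\alpha=\frac\alpha{1+\alpha}\int_{\pm x>0}|x|^{1+\alpha}\mu(dx).
\end{equation*}

\item[(II.b)] If $\beta>1+\alpha$ and $1/\gamma<1-\alpha/\beta$ (in particular, if $\beta$ and $\gamma$ both exceed $1+\alpha$), then
\begin{equation*}
\left\{A_3^{-1}X^*(Tt)\right\}\fdd\{Z_{\alpha,\beta}(t)\},\qquad Z_{\alpha,\beta}(t)=\int_{\R_+}\int_\R\big(\mff(\xi,t-s)-\mff(\xi,-s)\big)K(d\xi,ds).
\end{equation*}
Here $\mff(\xi,v)=(1-e^{-\xi v})\1_{\{v>0\}}$, and $K$ is the L\'evy basis with cumulant function $\psi_\beta(\zeta;c^+,c^-)$ and control measure $\alpha\xi^{\alpha-\beta}d\xi\,ds$. The process $Z_{\alpha,\beta}$ is $(1-\alpha/\beta)$-self-similar with stationary increments.
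\end{enumerate}
\end{theorem}

With a Gaussian component we have $\beta=2$, so case (II.a) cannot occur.

\begin{theorem}\label{thm2}
Suppose that $b>0$ and that \eqref{tailX} and \eqref{tailpi} hold.
\begin{enumerate}[(I)]
\item If $\alpha\ge1$, or if $\alpha<1$ and $\gamma<2/(2-\alpha)$, then the conclusion of Theorem \ref{thm1}(I) holds.
\item If $\alpha<1$ and $\gamma>2/(2-\alpha)$, then
\begin{equation*}
\left\{\frac{X^*(Tt)}{T^{1-\alpha/2}\ell(T)^{1/2}}\right\}\fdd\{\widetilde\sigma B_H(t)\},\qquad\widetilde\sigma^2=\frac{b\,\Gamma(1+\alpha)}{(2-\alpha)(1-\alpha)},
\end{equation*}
where $B_H$ is standard fractional Brownian motion with $H=1-\alpha/2$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:corr}
These are Theorems 3.1 and 3.2 in the arXiv version of \cite{GLT2020}, with the following necessary corrections.
\begin{enumerate}[(a)]
\item For $b=0$, part (I) is stated there for all $\gamma<1+\alpha$. Our second inequality is automatic if $\beta\le1+\alpha$. If $\beta>1+\alpha$ and $\beta/(\beta-\alpha)<\gamma<1+\alpha$, however, (I) fails and (II.b) applies, as \cite{GM2026} pointed out. Remark \ref{rem:tie} treats the line $\gamma=\beta/(\beta-\alpha)$, so every parameter value in the original statement is accounted for.
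\item No centering appears there. By (I), it can be omitted exactly when $m_T\to0$. For $\gamma=1$ the condition $p=q$ does not ensure this.
\item The control measure of $K$ is printed there as $\alpha\xi^\alpha d\xi\,ds$; the correction is noted by \cite{GM2026}. In (II.a) and (II.b) we have corrected signs in the stable parameters, which are given by \eqref{sigmarho}. The constant $\widetilde\sigma$ is the one in \citet[Theorem 3.1]{GLT2019}.
\end{enumerate}
\end{remark}

\begin{remark}
The proof also gives the refinements in \citet[Remark 3.1]{GLT2020}. In (I) and (II.a), condition \eqref{origin} is used only as the upper bound $M^\pm(x)=O(x^{-\beta})$, which holds for every $\beta$ above the Blumenthal--Getoor index of $\mu$. The finite mean of $\pi$ is needed only for $\gamma\le1$, where it can be replaced by $\int_0^\infty\xi^{1-\gamma+\delta}\pi(d\xi)<\infty$ for some $\delta>0$.
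\end{remark}

\section{Examples}\label{sec4}

The examples illustrate items (a) and (b) of Remark \ref{rem:corr}. In both, $\pi$ is a Gamma distribution with shape parameter $\alpha$, so that \eqref{tailpi} holds.

\subsection{Sum of two stable background driving L\'evy processes}

Let $\kappa_L(\zeta)=-|\zeta|^\gamma-|\zeta|^\beta$ with $0<\gamma<\beta<2$. The first term governs the tails and the second the small jumps, so \eqref{tailX} and \eqref{origin} hold with these exponents. Take $\alpha=1/2$, $\gamma=7/5$ and $\beta=19/10$. Then $H_3=14/19$ exceeds both $H_1=5/7$ and $H_2=2/3$. The limit is therefore $Z_{\alpha,\beta}$, although $\gamma<1+\alpha$.

\subsection{Cauchy background driving L\'evy process with drift}

Let $\kappa_L(\zeta)=ia\zeta-|\zeta|$. Then $\gamma=\beta=1$ and $p=q$, and we may take $k=1$ and $A_1=T$. Since $m_T=a$, the process $X^*(Tt)/T$ converges to $L_1(t)+at$.

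\section{Proofs}\label{sec5}

Fix $\zeta_1,\dots,\zeta_n\in\R$ and $t_1,\dots,t_n>0$. By L\'evy's continuity theorem, it suffices to find the limit of $\log\E\exp\{i\sum_j\zeta_jX^*(Tt_j)/A\}$ for the appropriate $A=A(T)$.

We let $T\to\infty$ along an arbitrary sequence, and bounds involving $T$ are meant for large $T$. Constants $C$ may depend on the model, on the $\zeta_j$ and $t_j$, and on fixed exponents. We say that $g_T\to g$ \textit{continuously} at $x$ if $g_T(x_T)\to g(x)$ whenever $x_T\to x$.

\subsection{The cumulant function of $X^*$}

Define a step function and its exponential averages by
\begin{equation*}
h=\sum_{j=1}^n\zeta_j\1_{(0,t_j]},\qquad h_x(v)=\int_0^\infty h(v+xw)\,e^{-w}dw,\quad x\ge0.
\end{equation*}
Thus $h_0=h$ and $\int_\R h_x(v)\,dv=\sum_j\zeta_jt_j$. For $\varphi:\R\to\mathbb C$, $\varepsilon\ge0$ and $y>0$, put
\begin{equation*}
G(\varphi,\varepsilon,y)=\frac1y\int_\R\varphi\big(y\,h_{\varepsilon y}(v)\big)\,dv.
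\end{equation*}

\begin{lemma}\label{lem:G}
\begin{enumerate}[(i)]
\item For every $r>0$ we have $G(|\cdot|^r,\varepsilon,y)\le C\,(y\wedge\varepsilon^{-1})^{r-1}$, where $0^{-1}=\infty$.
\item Suppose that $\varphi_T\to\varphi$ continuously on $\R$ and that $|\varphi_T(z)|\le C(|z|^r+z^2)$ for some $r>0$. If $\varepsilon_T\to\varepsilon\in[0,\infty)$, then $G(\varphi_T,\varepsilon_T,\cdot)\to G(\varphi,\varepsilon,\cdot)$ continuously on $\R_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=\max_jt_j$ and $x>0$. The function $h_x$ vanishes on $(\tau,\infty)$, is bounded by $\|h\|_\infty\min\{1,\tau/x\}$, and satisfies $h_x(v)=e^{v/x}h_x(0)$ for $v<0$. Hence
\begin{equation}\label{hbound}
|h_x(v)|\le\frac C{1\vee x}\,e^{-|v|/(1\vee x)},
\end{equation}
and this is also true for $x=0$. Integrating the $r$-th power gives $G(|\cdot|^r,\varepsilon,y)\le Cy^{r-1}(1\vee\varepsilon y)^{1-r}$, which is (i).

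If $v\notin\{0,t_1,\dots,t_n\}$, then $x\mapsto h_x(v)$ is continuous on $[0,\infty)$. So for $y_T\to y>0$, the integrand of $G(\varphi_T,\varepsilon_T,y_T)$ converges almost everywhere to that of $G(\varphi,\varepsilon,y)$. By \eqref{hbound} it is dominated by $Ce^{-|v|/C}$, and (ii) follows.
\end{proof}

The central object is the linear functional
\begin{equation}\label{Phi}
\Phi_T(\varphi)=\E\left[\frac TR\int_\R\varphi\Big(\frac RA\,h_{R/T}(v)\Big)dv\right]=\frac Tu\,\E\,G\Big(\varphi\big(\tfrac uA\,\cdot\big),\frac uT,\frac Ru\Big).
\end{equation}
The second equality holds for every $u>0$, by the definition of $G$.

\begin{lemma}\label{lem:Phi}
\begin{enumerate}[(i)]
\item We have $\log\E\exp\{i\sum_j\zeta_jX^*(Tt_j)/A\}=\Phi_T(\kappa_L)$.
\item Let $A$ be regularly varying with index $H$, and let $|\varphi(z)|\le C|z|^r$ with $r>1$. If $H>\max\{1/r,\,1-\alpha/r\}$, then $\Phi_T(\varphi)\to0$.
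\end{enumerate}
\end{lemma}

\begin{proof}
(i) Interchanging the order of integration gives $\sum_j\zeta_jX^*(Tt_j)=\int f\,d\Lambda$, where
\begin{equation*}
f(\xi,s)=\int_{s/\xi}^\infty h(t/T)\,e^{-\xi t+s}dt=\frac1\xi\,h_{1/(\xi T)}\Big(\frac s{\xi T}\Big).
\end{equation*}
By \citet[Proposition 2.6]{RR1989}, $\log\E\exp\{i\int f\,d\Lambda/A\}=\iint\kappa_L(f/A)\,ds\,\pi(d\xi)$. The substitution $s=\xi Tv$ turns this into $\Phi_T(\kappa_L)$.

To justify the interchange we may assume $h\ge0$. Without its jumps of modulus greater than one, $\Lambda$ defines a bounded linear map from $(L^1\cap L^2)(\pi\times Leb)$ to $L^2(P)$. The kernel in \eqref{supOU} is a continuous function of $t$ with values in the former space, so this map commutes with the time integral. The remaining jumps form a Poisson process of points $(\xi_i,s_i,x_i)$, and the ordinary Fubini theorem applies once $\sum_i|x_i|f(\xi_i,s_i)<\infty$ almost surely. This is so because, for $0<r\le1$ with $r<\gamma$, Lemma \ref{lem:G}(i) and \eqref{tailR} give
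\begin{equation*}
\E\sum_i\big(|x_i|f(\xi_i,s_i)\big)^r\le CT\,\E(R\wedge T)^{r-1}\int_{|x|>1}|x|^r\mu(dx)<\infty.
\end{equation*}

(ii) The hypothesis lets us choose $\eta>0$ with $r(1-H)<\eta<\min\{r-1,\alpha\}$. By \eqref{Phi} with $u=1$ and Lemma \ref{lem:G}(i),
\begin{equation*}
|\Phi_T(\varphi)|\le CTA^{-r}\,\E(R\wedge T)^{r-1}\le CT^{r-\eta}A^{-r}\,\E R^\eta\to0.\qedhere
\end{equation*}
\end{proof}

\subsection{Regularly varying measures}

The next lemma will be applied both to the law of $R$ and to the large jumps of $L$.

\begin{lemma}\label{lem:rv}
Let $F$ be a finite measure on $\R\setminus\{0\}$ with $F([u,\infty))\sim d^+V(u)$ and $F((-\infty,-u])\sim d^-V(u)$ as $u\to\infty$, where $V$ is regularly varying with index $-\theta$. Let $\omega(x)=|x|^{\theta-\delta}\wedge|x|^{\theta+\delta}$ with $0<\delta<\theta$. Suppose that $|g_T|\le C\omega$ and that $g_T\to g$ continuously at almost every point. If $u_T\to\infty$, then
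\begin{equation*}
\frac1{V(u_T)}\int g_T(x/u_T)\,F(dx)\to\int g\,d\nu_\theta^{d^+,d^-}.
\end{equation*}
\end{lemma}

\begin{proof}
The measures $\nu_T=F(u_T\,\cdot)/V(u_T)$ converge vaguely on $\R\setminus\{0\}$ to $\nu=\nu_\theta^{d^+,d^-}$, because their tails converge. Karamata's theorem for truncated moments \citep[Section VIII.9]{feller} says that both
\begin{equation*}
\int_{|x|\le u}|x/u|^{\theta+\delta}F(dx)\qquad\text{and}\qquad\int_{|x|>u}|x/u|^{\theta-\delta}F(dx)
\end{equation*}
are asymptotic to $(\theta/\delta)F(\{|x|>u\})$. Hence $\int\omega\,d\nu_T\to2(d^++d^-)\theta/\delta=\int\omega\,d\nu$, and the finite measures $\omega\,d\nu_T$ converge weakly to $\omega\,d\nu$. Under weak convergence, the integrals of uniformly bounded functions converge if the functions converge continuously outside a null set of the limit measure \citep[Theorem 5.5]{billingsley}. Apply this to $g_T/\omega$.
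\end{proof}

\subsection{The cumulant function of $L$}

Write $\kappa_L=\kappa_1+\kappa_2$, where
\begin{equation*}
\kappa_1(z)=iaz+\int_{|x|>1}(e^{izx}-1)\,\mu(dx),\qquad\kappa_2(z)=-\frac b2z^2+\int_{|x|\le1}(e^{izx}-1-izx)\,\mu(dx).
\end{equation*}
If $1<\beta<2$, let $\psi_*(z)=\psi_\beta(z;c^+,c^-)$. If $\beta=2$, let $\psi_*(z)=-bz^2/2$. The following facts are classical and involve only $L$. We include their proof for completeness.

\begin{lemma}\label{lem:kappa}
\begin{enumerate}[(i)]
\item If $1<r<\gamma$, then $|\kappa_1(z)|\le C|z|^r$.
\item The functions $\varphi_T(z)=T\kappa_1(z/A_1)-izm_T$ converge continuously to $\gamma\psi_\gamma(z;p,q)$, and $|\varphi_T(z)|\le C(|z|^{\gamma-\delta}+|z|^{\gamma+\delta})$ for every small $\delta>0$.
\item If $1<r\le2$ and $r\ge\beta$, then $|\kappa_2(z)|\le C|z|^r$.
\item If $\beta>1$, then $\lambda^{-\beta}\kappa_2(\lambda\,\cdot)\to\psi_*$ continuously as $\lambda\to\infty$.
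\end{enumerate}
\end{lemma}

\begin{proof}
We use the inequalities
\begin{equation}\label{elem}
|e^{iw}-1|\le2|w|^r\quad(0<r\le1),\qquad|e^{iw}-1-iw|\le2|w|^r\quad(1\le r\le2).
\end{equation}

(i) Since $\E L(1)=0$, we have $\kappa_1(z)=\int_{|x|>1}(e^{izx}-1-izx)\mu(dx)$. Apply \eqref{elem} and \eqref{tailmu}.

(ii) Let $e_z(x)=e^{izx}-1-izx\chi_\gamma(x)$. By \eqref{mT} and \eqref{elem}, for small $\delta$,
\begin{equation*}
\varphi_T(z)=T\int_{|x|>1}e_z(x/A_1)\,\mu(dx),\qquad|e_z(x)|\le2\big(|z|^{\gamma-\delta}+|z|^{\gamma+\delta}\big)\,\omega(x),
\end{equation*}
where $\omega(x)=|x|^{\gamma-\delta}\wedge|x|^{\gamma+\delta}$. By \eqref{tailmu} and \eqref{norm}, Lemma \ref{lem:rv} applies to the restriction of $\mu$ to $\{|x|>1\}$, with $u_T=A_1$ and $1/V(u_T)\sim T$. Taking $g_T=e_{z_T}$ with $z_T\to z$ gives the convergence. Taking $g_T=\omega$ gives the bound.

(iii) and (iv). The bound for $r=2$ follows from \eqref{elem}. Dominated convergence gives $\kappa_2(z)/z^2\to-b/2$ as $|z|\to\infty$, which settles the case $b>0$.

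Now let $b=0$ and $r<2$. Put $N^\pm(x)=\mu(\{y:x\le\pm y\le1\})$, so that $N^\pm(x)\le Cx^{-r}$ for all $x>0$. For $z>0$, Fubini's theorem gives
\begin{equation*}
\kappa_2(z)=i\int_0^\infty(e^{ix}-1)N^+(x/z)\,dx-i\int_0^\infty(e^{-ix}-1)N^-(x/z)\,dx.
\end{equation*}
As $\int_0^\infty|e^{ix}-1|x^{-r}dx<\infty$, we obtain $|\kappa_2(z)|\le Cz^r$. If $\beta>1$, the same formula with $c^\pm x^{-\beta}$ in place of $N^\pm(x)$ represents $\psi_*(z)$. Dominated convergence, with $r=\beta$, then yields $z^{-\beta}\kappa_2(z)\to\psi_*(1)$ as $z\to\infty$. Negative $z$ are covered by complex conjugation. This proves (iii), and (iv) at nonzero points. At zero, (iv) follows from (iii).
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

We prove the two theorems together. In part (I) of either theorem, $H_1>\max\{H_2,H_3\}$. In Theorem \ref{thm1}(II.b) and Theorem \ref{thm2}(II), $H_3>\max\{H_1,H_2\}$. By Lemma \ref{lem:Phi}(i), we have to find the limit of $\Phi_T(\kappa_L)=\Phi_T(\kappa_1)+\Phi_T(\kappa_2)$, after centering in part (I). Recall that a L\'evy process $Y$ with cumulant function $\psi$ satisfies
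\begin{equation*}
\log\E\exp\Big\{i\sum_j\zeta_jY(t_j)\Big\}=\int_\R\psi(h(v))\,dv.
\end{equation*}

\begin{proof}[Proof of Theorems \ref{thm1}(I) and \ref{thm2}(I)]
Take $A=A_1$ and $u=1$. The number $r=\min\{2,\max\{\beta,1+\alpha\}\}$ satisfies $1/r<H_1$ and $1-\alpha/r\le\max\{H_2,H_3\}<H_1$. Hence $\Phi_T(\kappa_2)\to0$ by Lemmas \ref{lem:kappa}(iii) and \ref{lem:Phi}(ii).

Since $\int_\R h_x(v)\,dv=\sum_j\zeta_jt_j$, formula \eqref{Phi} gives
\begin{equation*}
\Phi_T(\kappa_1)-im_T\sum_j\zeta_jt_j=\E\,G(\varphi_T,1/T,R).
\end{equation*}
By Lemmas \ref{lem:kappa}(ii) and \ref{lem:G}, the random variable on the right converges to $G(\gamma\psi_\gamma(\cdot\,;p,q),0,R)$ and is bounded in modulus by $C(1+R^{\gamma-1-\delta}+R^{\gamma-1+\delta})$. For small $\delta$ this bound is integrable by \eqref{tailR}, because $-1<\gamma-1<\alpha$. The limit is therefore
\begin{equation*}
\gamma\,\E R^{\gamma-1}\int_\R\psi_\gamma(h(v);p,q)\,dv.\qedhere
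\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(II.a)]
Take $u=A=A_2$. Then
\begin{equation*}
\Phi_T(\kappa_L)=\frac TA\,\E\,g_T(R/A),\qquad g_T(y)=G(\kappa_L,A/T,y).
\end{equation*}
For small $\delta$, Lemma \ref{lem:kappa}(i) and (iii) give $|\kappa_L(z)|\le C|z|^r$ for both values $r=1+\alpha\pm\delta$. Since $A/T\to0$, Lemma \ref{lem:G} shows that $|g_T(y)|\le C(y^{\alpha-\delta}\wedge y^{\alpha+\delta})$ and that $g_T\to G(\kappa_L,0,\cdot)$ continuously. By \eqref{norm} and Lemma \ref{lem:rv}, applied to the law of $R$,
\begin{equation*}
\Phi_T(\kappa_L)\to\int_\R\psi(h(v))\,dv,\qquad\text{where }\ \psi(z)=\int_0^\infty\kappa_L(yz)\,\alpha y^{-\alpha-2}dy.
\end{equation*}
Here $\kappa_L(z)=\int(e^{izx}-1-izx)\mu(dx)$. The image of $\mu(dx)\,\alpha y^{-\alpha-2}dy$ under $(x,y)\mapsto xy$ has tails $c_\alpha^\pm w^{-1-\alpha}$, $w>0$. So \eqref{psi} gives $\psi=\psi_{1+\alpha}(\cdot\,;c_\alpha^+,c_\alpha^-)$.
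\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1}(II.b) and \ref{thm2}(II)]
Take $A=A_3$ and $u=T$. Choose $r$ with $1/H_3<r<\min\{\gamma,1+\alpha\}$. Then $r>1$ and $1-\alpha/r<1/r<H_3$, so $\Phi_T(\kappa_1)\to0$ by Lemmas \ref{lem:kappa}(i) and \ref{lem:Phi}(ii).

With $\lambda=T/A\to\infty$, formula \eqref{Phi} gives
\begin{equation*}
\Phi_T(\kappa_2)=\lambda^\beta\,\E\,g_T(R/T),\qquad g_T(y)=G\big(\lambda^{-\beta}\kappa_2(\lambda\,\cdot),1,y\big).
\end{equation*}
By Lemma \ref{lem:kappa}(iii), (iv) and Lemma \ref{lem:G}, $g_T\to G(\psi_*,1,\cdot)$ continuously and $|g_T(y)|\le C(y\wedge1)^{\beta-1}$. Since $0<\alpha<\beta-1$, this bound is at most $C(y^{\alpha-\delta}\wedge y^{\alpha+\delta})$ for small $\delta$. By \eqref{norm} and Lemma \ref{lem:rv},
\begin{equation}\label{limit3}
\Phi_T(\kappa_2)\to\int_0^\infty G(\psi_*,1,y)\,\alpha y^{-\alpha-1}dy=\int_0^\infty\int_\R\psi_*\big(h_{1/\xi}(s)\big)\,ds\,\alpha\xi^{\alpha-\beta}d\xi,
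\end{equation}
and the double integral converges absolutely by Lemma \ref{lem:G}(i). It remains to identify it.

We have $h_{1/\xi}(s)=\sum_j\zeta_j(\mff(\xi,t_j-s)-\mff(\xi,-s))$, so for $\beta<2$ the limit is the joint cumulant function of $Z_{\alpha,\beta}$. This process inherits stationary increments from $X^*$, and it is $H_3$-self-similar because $A_3(cT)/A_3(T)\to c^{H_3}$.

For $\beta=2$, use $\int_\R h_{1/\xi}(s)^2ds=\frac\xi2\iint h(t)h(t')e^{-\xi|t-t'|}dt\,dt'$ and integrate over $\xi$. The limit in \eqref{limit3} becomes
\begin{equation*}
-\frac b4\,\Gamma(1+\alpha)\iint\frac{h(t)h(t')}{|t-t'|^\alpha}\,dt\,dt'=-\frac{\widetilde\sigma^2}2\,H(2H-1)\iint h(t)h(t')|t-t'|^{2H-2}dt\,dt',
\end{equation*}
with $H=1-\alpha/2$. This is the joint cumulant function of $\widetilde\sigma B_H$.
\end{proof}

\begin{remark}\label{rem:tie}
Suppose that $b=0$ and $\gamma=\beta/(\beta-\alpha)<1+\alpha$, that is, $H_1=H_3>H_2$. The limit of $\Phi_T(\kappa_1)$ with $A=A_1$ used only $\gamma<1+\alpha$, and the limit of $\Phi_T(\kappa_2)$ with $A=A_3$ used only $\beta>1+\alpha$. Both therefore remain valid, and $X$ is distributed as the sum of independent supOU processes driven by $\kappa_1$ and $\kappa_2$. If $A_3/A_1\to c\in[0,\infty)$, it follows that $X^*(Tt)/A_1$ converges to $L_\gamma(t)+cZ_{\alpha,\beta}(t)$, with independent summands. If $A_3/A_1\to\infty$, the conclusion of (II.b) holds. Passing to subsequences shows that the conclusion of (I) holds on this line if and only if $A_3/A_1\to0$.
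\end{remark}

\begin{thebibliography}{99}

\bibitem[Barndorff-Nielsen(2001)]{bn2001}
Barndorff-Nielsen, O.~E. (2001), `Superposition of Ornstein--Uhlenbeck type processes', \textit{Theory Probab. Appl.} \textbf{45}, 175--194.

\bibitem[Billingsley(1968)]{billingsley}
Billingsley, P. (1968), \textit{Convergence of Probability Measures}, Wiley, New York.

\bibitem[Bingham et~al.(1989)]{BGT}
Bingham, N.~H., Goldie, C.~M. \& Teugels, J.~L. (1989), \textit{Regular Variation}, Cambridge University Press.

\bibitem[Breton and Dombry(2009)]{BD2009}
Breton, J.-C. \& Dombry, C. (2009), `Rescaled weighted random ball models and stable self-similar random fields', \textit{Stochastic Process. Appl.} \textbf{119}, 3633--3652. arXiv:0807.4700.

\bibitem[Fasen and Kl\"uppelberg(2007)]{FK2007}
Fasen, V. \& Kl\"uppelberg, C. (2007), `Extremes of supOU processes', in \textit{Stochastic Analysis and Applications: The Abel Symposium 2005}, Springer, 339--359.

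\bibitem[Feller(1971)]{feller}
Feller, W. (1971), \textit{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edn, Wiley, New York.

\bibitem[Grahovac et~al.(2019)]{GLT2019}
Grahovac, D., Leonenko, N.~N. \& Taqqu, M.~S. (2019), `Limit theorems, scaling of moments and intermittency for integrated finite variance supOU processes', \textit{Stochastic Process. Appl.} \textbf{129}, 5113--5150. arXiv:1711.09623.

\bibitem[Grahovac et~al.(2020)]{GLT2020}
Grahovac, D., Leonenko, N.~N. \& Taqqu, M.~S. (2020), `The multifaceted behavior of integrated supOU processes: The infinite variance case', \textit{J. Theoret. Probab.} \textbf{33}, 1801--1831. arXiv:1806.09811.

\bibitem[Grahovac and Miki\'c(2026)]{GM2026}
Grahovac, D. \& Miki\'c, M. (2026), `Limit theorems for integrated mixed moving average processes', arXiv:2612.07117.

\bibitem[Hult and Lindskog(2006)]{HL2006}
Hult, H. \& Lindskog, F. (2006), `On regular variation for infinitely divisible random vectors and additive processes', \textit{Adv. Appl. Probab.} \textbf{38}, 134--148.

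\bibitem[Kaj et~al.(2007)]{KLNS2007}
Kaj, I., Leskel\"a, L., Norros, I. \& Schmidt, V. (2007), `Scaling limits for random fields with long-range dependence', \textit{Ann. Probab.} \textbf{35}, 528--550.

\bibitem[Philippe et~al.(2014)]{PPS2014}
Philippe, A., Puplinskait\.e, D. \& Surgailis, D. (2014), `Contemporaneous aggregation of triangular array of random-coefficient AR(1) processes', \textit{J. Time Series Anal.} \textbf{35}, 16--39.

\bibitem[Rajput and Rosi\'nski(1989)]{RR1989}
Rajput, B.~S. \& Rosi\'nski, J. (1989), `Spectral representations of infinitely divisible processes', \textit{Probab. Theory Related Fields} \textbf{82}, 451--487.

\bibitem[Sato(1999)]{sato}
Sato, K. (1999), \textit{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press.

\bibitem[Talarczyk and Treszczotko(2020)]{TT2020}
Talarczyk, A. \& Treszczotko, {\L}. (2020), `Limit theorems for integrated trawl processes with symmetric L\'evy bases', \textit{Electron. J. Probab.} \textbf{25}. arXiv:1907.00446.

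\end{thebibliography}

\end{document}
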